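\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\F{\mathbb F_2}
\def\E{\mathcal E}
\def\lk{\operatorname{lk}}
\def\im{\operatorname{im}}

\begin{document}

\title{Untying knots by double twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every knot can be untied by repeatedly inserting two full twists into four parallel strands. This settles the conjecture of Nakanishi and Suzuki that all knots are congruent modulo $(2,2)$ in the sense of Fox, which is a weak form of the $4$-move conjecture.

More generally, we classify links with any number of components up to congruence modulo $(2,2)$. In particular, link-homotopic links are congruent. The proof encodes the bands of a spanning surface by a word in full twists and shows that the order of the letters in this word is immaterial.
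\end{abstract}

\maketitle

\section{Introduction}

A crossing change inserts one full twist into a pair of parallel strands, and crossing changes untie every knot. The insertion of two full twists at a time is called a $4$-move. Nakanishi conjectured in 1979 that $4$-moves also untie every knot, and Kawauchi asked whether they connect any two link-homotopic links; see \cite[Problem 1.59]{Kirby}. Kawauchi's question has a negative answer for links with three components \cite{DP}. Nakanishi's conjecture is open. Recently Askitas \cite{Askitas} showed that $4$-moves reduce every knot to a knot with trivial Alexander polynomial.

The $4$-move belongs to a family of operations introduced by Fox \cite{Fox}. Two knots are \emph{congruent modulo $(n,q)$} if one can pass between them in steps, each of which inserts $\pm n$ full twists into a bunch of parallel strands whose algebraic number is divisible by $q$. Using Alexander matrices, Nakanishi and Suzuki \cite{NS} found infinitely many congruence classes for $n\geq 2$, except when $(n,q)$ is $(2,1)$ or $(2,2)$. They conjectured that in these two cases all knots are congruent. Nakanishi \cite{N} proved this for $(2,1)$. He also showed that the analogous statement for links fails modulo $(2,2)$, the Borromean rings not being congruent to the trivial link. Obstructions to congruence coming from quantum invariants were found by Lackenby \cite{Lackenby}. The case $(2,2)$ of the conjecture would follow from the $4$-move conjecture and, as far as we know, it has remained open.

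Here we prove it, in a sharper form: it is enough to twist four strands at a time. We also find complete invariants of links modulo $(2,2)$. They show that Kawauchi's question has a positive answer once four strands are allowed in place of two. We do not prove the $4$-move conjecture itself.

One step of the proof uses the encoding behind the clasp diagrams of Mostovoy and Polyak \cite{MP}. They build a knot out of full twists rather than crossings, by writing it as the short-circuit closure \cite{MS} of a word in the generators of a pure braid group. We apply this encoding to the bands of a spanning surface. A relation in the braid group on seven strands shows that, up to our move, the letters of the resulting word are commuting involutions. In the language of \cite{MP}, the signs and the heights of the chords can be forgotten. What is left is linear algebra modulo $2$.

Two earlier ideas are close to this argument. Naik and Stanford \cite{NaikS} showed that knots with the same Seifert matrix differ by $\Delta$-moves \cite{MN} performed on bands; our Proposition~\ref{prop:bands} is an analogue modulo $4$ for surfaces that need not be orientable. It is also known that the pure braid group becomes abelian when the squares of all Dehn twists are killed \cite{BM}. Applied to bands, this would call for twists on six strands, and Proposition~\ref{prop:seven} reduces their number to four.

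In the next section we define the moves and the invariants and state the results. Section~\ref{section:surfaces} deals with spanning surfaces and shows that the invariants are well defined. Section~\ref{section:braids} contains the braid computation and its application to bands. The main theorems are proved in Section~\ref{section:proof}.

All links lie in $S^3$. Their components are numbered but not oriented, since the parity of a linking number does not depend on orientations. A spanning surface is a compact embedded surface bounded by the link; it need not be orientable or connected. Homology has coefficients in $\F$ unless stated otherwise.

\section{Double twists}

\subsection{Definitions}\label{subsec:def}
Let $D$ be a disk which meets a link $L$ transversally in $p$ interior points. Cut along $D$, rotate one side through $\pm4\pi$ and glue back. We call this a \emph{double twist on $p$ strands}. In a diagram it inserts the braid $T_p^{\pm2}$, where
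$$T_p=(\sigma_1\cdots\sigma_{p-1})^p$$
is the full twist. Two links are \emph{congruent modulo $(2,2)$} if they are related by isotopies and double twists on even numbers of strands.

We write $L\sim L'$ if $L$ and $L'$ are related by isotopies and double twists on four strands. Pushing a finger of $L$ through $D$ increases $p$ by two and does not change the result of the twist. Hence a $4$-move, which is a double twist on two strands, preserves the class of a link under $\sim$.

\subsection{Two invariants}\label{subsec:inv}
Let $L=L_1\cup\dots\cup L_\mu$. Define a symmetric matrix $M(L)=(m_{ij})$ over $\F$ by setting $m_{ij}=\lk(L_i,L_j)$ for $i\neq j$ and choosing the diagonal so that each row sums to zero.

Graphs without loops or multiple edges on the vertices $1,\dots,\mu$ form a vector space over $\F$, the sum being the symmetric difference of the sets of edges. Let $\E_\mu$ be the subspace of graphs in which every vertex has even degree. It is spanned by triangles and has dimension $\binom{\mu-1}{2}$.

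We identify vectors in $\F^\mu$ with subsets of $\{1,\dots,\mu\}$ and denote the standard basis by $e_1,\dots,e_\mu$. Let $K(S)$ be the complete graph on a subset $S$; it lies in $\E_\mu$ when $|S|$ is odd. For a symmetric matrix $M$ with zero row sums put
$$I(M)=\operatorname{span}\{\,K(m+e_k)\ :\ m\in\im M,\ 1\leq k\leq\mu\,\}\subseteq\E_\mu .$$

Choose a connected non-orientable spanning surface for $L$ and, on it, disjoint one-sided simple closed curves $c_1,\dots,c_k$ with planar complement. Let $S_a$ be the set of all $i$ such that $\lk(c_a,L_i)$ is odd. We will see that each $|S_a|$ is odd and that the class
\begin{equation}\label{eq:gamma}
\Gamma(L)=K(S_1)+\dots+K(S_k)\ \in\ \E_\mu/I(M(L))
\end{equation}
depends only on $L$.

\subsection{Classification of knots and links}

\begin{thm}\label{thm:knots}
Every knot can be turned into the unknot by double twists on four strands. In particular, all knots are congruent modulo $(2,2)$.
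\end{thm}

This is the case $\mu=1$ of the following statement.

\begin{thm}\label{thm:links}
For links $L$ and $L'$ with $\mu$ components the following are equivalent:
\begin{itemize}
\item[(a)] $L\sim L'$;
\item[(b)] $L$ and $L'$ are congruent modulo $(2,2)$;
\item[(c)] $M(L)=M(L')$ and $\Gamma(L)=\Gamma(L')$.
\end{itemize}
Every symmetric matrix $M$ with zero row sums, together with every class in $\E_\mu/I(M)$, is realized by a link.
\end{thm}

Recall that two links are link-homotopic if they differ by crossing changes in which both strands belong to the same component.

\begin{cor}\label{cor:homotopy}
If $L$ and $L'$ are link-homotopic then $L\sim L'$. Every link with two components is equivalent under $\sim$ to the trivial link or to the Hopf link.
\end{cor}

\begin{exa}
The links with $\mu$ components and even linking numbers fall into $2^{\binom{\mu-1}{2}}$ classes. For $\mu=3$ and $M\neq0$ the image of $M$ contains some $e_i+e_j$, so that $I(M)=\E_3$. Hence there are nine classes of links with three components: seven with $M\neq0$ and two with $M=0$.

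The last two are represented by the trivial link and the Borromean rings. Indeed, a checkerboard surface of the usual diagram of the Borromean rings is a projective plane with three holes. Choose the colouring in which the central triangle is not part of the surface, and let $c_1$ go around this triangle. By the threefold symmetry, $c_1$ has linking numbers of the same parity with all the components. Thus $S_1=\{1,2,3\}$ and $\Gamma\neq 0$.
\end{exa}

\begin{rem}
By \cite{DP}, four strands cannot be replaced by two in the first statement of Corollary~\ref{cor:homotopy}. Theorem~\ref{thm:knots} shows that an invariant disproving the $4$-move conjecture would have to change under some double twist on four strands.
\end{rem}

\section{Spanning surfaces and the invariant $\Gamma$}\label{section:surfaces}

\subsection{Linking data}
Let $F$ be a spanning surface for $L$. The Gordon--Litherland form \cite{GL} on $H_1(F;\Z)$ is $G(x,y)=\lk(x,\tau y)$, where $\tau y$ is obtained by pushing $y$ off $F$ to both sides. It is symmetric, it reduces modulo $2$ to the intersection form $x\cdot y$, and it equals $2\lk(x,y)$ on disjoint cycles. Therefore $q(x)=G(x,x)\bmod 4$ is well defined on $H_1(F)$ and satisfies
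\begin{equation}\label{eq:q}
q(x+y)=q(x)+q(y)+2\,x\cdot y .
\end{equation}

Define $\lambda:H_1(F)\to\F^\mu$ by $\lambda_i(x)=\lk(x,L_i)$, where $x$ is represented by a curve in the interior of $F$. A generic push-off of this curve meets $F$ an odd number of times exactly when the curve is one-sided. Hence
\begin{equation}\label{eq:lambda}
\lambda_1(x)+\dots+\lambda_\mu(x)=x\cdot x .
\end{equation}
The radical $R$ of the intersection form is spanned by the curves $\ell_j$ parallel to the components $L_j$. By (\ref{eq:lambda}), the vector $\lambda(\ell_j)$ is the $j$th column of $M=M(L)$, so that $\lambda(R)=\im M$.

By a \emph{linking datum} we mean a triple $X=(U,q,\lambda)$, where $U$ is a finite-dimensional $\F$-space with a nondegenerate symmetric bilinear form, $q:U\to\Z/4$ satisfies (\ref{eq:q}), and $\lambda:U\to\F^\mu$ is a linear map satisfying (\ref{eq:lambda}). Any complement $U$ of $R$ in $H_1(F)$ gives a linking datum.

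Let $u_i\in U$ be the vector such that $u_i\cdot x=\lambda_i(x)$ for all $x\in U$. Define $\Gamma(X)$ as the graph in which distinct vertices $i$ and $j$ are joined when $u_i\cdot u_j=1$. Applying (\ref{eq:lambda}) to $u_i$, we see that $\Gamma(X)\in\E_\mu$. This graph is additive under orthogonal sums. If $U$ has an orthonormal basis $x_1,\dots,x_k$, then each $\lambda(x_a)$ has odd weight and
\begin{equation}\label{eq:basis}
\Gamma(X)=K(\lambda(x_1))+\dots+K(\lambda(x_k)).
\end{equation}
Such a basis exists whenever $x\cdot x=1$ for some $x\in U$. The curves $c_a$ of Subsection~\ref{subsec:inv} form an orthonormal basis of a complement of $R$, so (\ref{eq:gamma}) is a particular case of (\ref{eq:basis}).

A datum is \emph{elementary} if $U$ is spanned by a single vector $c$ with $\lambda(c)=e_i$ for some $i$. Then $q(c)=\pm1$ and the graph has no edges. Taking the boundary connected sum of $F$ with a small half-twisted band along $L_i$ does not change the link and adds an elementary summand to the datum. We call this \emph{adding a M\"obius band}. Every elementary summand can be added in this way.

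\subsection{Invariance}

\begin{prop}\label{prop:invariance}
The class of $\Gamma(X)$ modulo $I(M)$ does not depend on the choice of $F$ and $U$. Every graph in this class comes from some connected surface $F$ and some complement $U$. The matrix $M(L)$ and the class $\Gamma(L)$ are invariant under congruence modulo $(2,2)$ and under link homotopy.
\end{prop}

\begin{proof}
First fix $F$ and let $U$, $U'$ be two complements of $R$. After adding a M\"obius band we may assume that $U$ has an orthonormal basis $x_a$. Then $U'$ has an orthonormal basis $x_a+r_a$ with $r_a\in R$. For $|S|$ odd and $m\in\im M$ we have
$$K(S+m)+K(S)=\sum_{k\in S}K(m+e_k).$$
Indeed, the coefficient of the edge $ij$ on either side is $s_im_j+s_jm_i+m_im_j$, where the $s_i$ are the coordinates of $S$. By (\ref{eq:basis}), the graphs of $U$ and $U'$ differ by an element of $I(M)$.

Conversely, given $m\in\im M$ and $k$, add a M\"obius band with core $c$ along $L_k$ and pick $r\in R$ with $\lambda(r)=m$. The graph of the complement $U\oplus\langle c+r\rangle$ differs from that of $U$ by $K(m+e_k)$. Starting with a connected surface and repeating this step, we obtain every graph in the class.

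Any two spanning surfaces of a link are related by isotopies and by adding and removing M\"obius bands and tubes \cite{GL,Y}. It remains to consider a tube. Its meridian $y$ bounds a disk disjoint from $L$, so $\lambda(y)=0$. Represent a basis of $U$ by curves that miss the feet of the tube. If the tube joins different components of $F$, these curves still span a complement of the radical, with the same datum. Otherwise a complement is $U\oplus\langle y,z\rangle$, where $z$ is orthogonal to $U$ and $z\cdot y=1$. The vectors $u_i$ are replaced by $u_i+\lambda_i(z)y$, which have the same products.

Now consider a double twist along a disk $D$ which meets $L$ an even number of times. A spanning surface transverse to $\partial D$ meets it in an even number of points. Joining them in pairs by tubes along $\partial D$, we get a surface $F$ disjoint from $\partial D$. The twist re-embeds $F$ and changes the linking number of disjoint curves $x,y$ on it by $\pm2\lk(x,\partial D)\lk(y,\partial D)$. Thus $M$, $\lambda$ and the intersection form are unchanged, and so is $\Gamma$.

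Finally, consider a crossing of a component with itself, and let $F$ be a checkerboard surface of the diagram. Changing the crossing re-embeds $F$ by a full twist in the band at this crossing. Modulo $2$, the linking number of disjoint curves $x,y$ on $F$ changes by $\varphi(x)\varphi(y)$, where $\varphi$ counts the passages through the band. Both edges of the band lie on the same component, so $\varphi(L_i)=0$ for all $i$. Again, $M$ and $\lambda$ are unchanged.
\end{proof}

\subsection{Standard form of a surface}

\begin{prop}\label{prop:stable}
Two linking data with the same graph become isomorphic after adding elementary summands to both.
\end{prop}

\begin{proof}
Suppose first that $\Gamma(X)=0$, that is, the $u_i$ are pairwise orthogonal. For each $i$ with $u_i\cdot u_i=0$ add an elementary summand with $\lambda(c)=e_i$. Now $u_1,\dots,u_\mu$ are orthonormal, and each of them spans an elementary summand. Let $W$ be their orthogonal complement; $\lambda$ vanishes on $W$. The space $\langle u_1\rangle\oplus W$ has an orthonormal basis, and by (\ref{eq:lambda}) every vector $x$ of this basis has $\lambda(x)=e_1$. Hence the enlarged datum is a sum of elementary ones.

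If $\Gamma(X)=\Gamma(Y)$, this argument applies to $X\oplus Y$ and to $Y\oplus Y$. We get
$$X\oplus Y\oplus E_1\cong E_2,\qquad Y\oplus Y\oplus E_3\cong E_4,$$
where the $E_i$ are sums of elementary data. Then $X\oplus E_1\oplus E_4\cong Y\oplus E_2\oplus E_3$.
\end{proof}

\begin{prop}\label{prop:curves}
Let $F\subset S^3$ be a compact connected surface with nonempty boundary, and let $x_1,\dots,x_k$ be an orthonormal basis of a complement of the radical in $H_1(F)$. Then the $x_a$ are represented by disjoint one-sided simple closed curves $c_a$ with even pairwise linking numbers. The complement of these curves is connected and planar.
\end{prop}

\begin{proof}
We use induction on $k$. For $k=0$ the intersection form vanishes, so $F$ is planar.

Let $k>0$. Represent $x_1$ by an embedded closed $1$-manifold, and make it connected by band sums along arcs in its complement. This gives a one-sided curve $c_1$. Let $F_1$ be the complement of an open M\"obius neighbourhood of $c_1$; it is connected. Its new boundary component $b$ is homologous to $2c_1$ over $\Z$. Hence $2\lk(c_1,b)=G(c_1,b)=\pm 2G(c_1,c_1)$, and $\lk(c_1,b)$ is odd.

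For $a>1$ the class $x_a$ is orthogonal to $c_1$, so it lifts to $H_1(F_1)$. The class of $b$ is zero in $H_1(F)$. Adding it to the lift if necessary, we make the linking number of the lift with $c_1$ even. The intersection form of $F_1$ has rank $k-1$ and the lifts are orthonormal, so the induction hypothesis applies to them.
\end{proof}

\section{Bands as closures of pure braids}\label{section:braids}

\subsection{A relation on seven strands}
Let $B_n$ and $P_n$ be the braid group and the pure braid group. The latter is generated by the full twists on pairs of strands
$$A_{ij}=\sigma_{j-1}\cdots\sigma_{i+1}\,\sigma_i^2\,\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1},\qquad i<j.$$
For $n\geq4$ denote by $Q_n$ the quotient of $B_n$ by the normal closure of $\sigma_1^4$ and $T_4^2$. If a link contains a braid on $n$ strands, we can replace it by any braid with the same image in $Q_n$ without changing the class of the link under $\sim$. We may also increase $n$ at will, by pulling fingers of the link alongside the braid.

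The following observation will be used twice. Suppose that a homomorphism from $P_3$ sends $A_{12},A_{13},A_{23}$ to elements $x,y,z$ with $x^2=y^2=z^2=1$. The image $t=xyz$ of $T_3$ commutes with all three, so $(xy)^2=(tz)^2=t^2$. Conjugation by $x$ inverts $(xy)^2$ and fixes $t^2$. Therefore
\begin{equation}\label{eq:three}
(xy)^2=t^2\qquad\text{and}\qquad t^4=1 .
\end{equation}
In particular, if $t^2=1$ then $x$, $y$ and $z$ commute.

\begin{prop}\label{prop:seven}
In the group $Q_7$ we have $T_6^2=1$.
\end{prop}

\begin{proof}
Let $g_j$, for $3\leq j\leq7$, be the braid in which the first two strands go together around the $j$th strand:
$$g_3=\sigma_2\sigma_1^2\sigma_2,\qquad g_{j+1}=\sigma_jg_j\sigma_j^{-1}.$$
Let $\Pi\subseteq Q_7$ be the subgroup generated by the $g_j$, and let $H$ be the subgroup generated by $\sigma_3,\dots,\sigma_6$. For $j\geq3$ the element $\sigma_j$ commutes with $g_jg_{j+1}$ and with all $g_k$ such that $k\neq j,j+1$. Consequently
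$$\sigma_j^{-1}g_j\sigma_j=g_jg_{j+1}g_j^{-1},$$
and conjugation by an element of $H$ sends each generator of $\Pi$ to a $\Pi$-conjugate of a generator. Moreover, any two sequences of the $g_j$ of the same length, both with increasing indices, are conjugate under $H$.

\smallskip
\emph{Step 1: relations in $\Pi$.} In $B_7$ we have
$$g_3=T_3\,\sigma_1^{-2},\qquad g_3g_4=T_4\,\sigma_1^{-2}\sigma_3^{-2},\qquad g_3g_4g_5g_6=T_6\,\sigma_1^{-2}(\sigma_3\sigma_4\sigma_5)^{-4},$$
and the factors on each right-hand side commute. The braid $(\sigma_3\sigma_4\sigma_5)^4$ is conjugate to $T_4$, and $T_3^4=1$ in $Q_7$ by (\ref{eq:three}). Hence in $Q_7$
$$g_3^4=1,\qquad (g_3g_4)^2=1,\qquad (g_3g_4g_5g_6)^2=T_6^2 .$$
Conjugating the second relation by $\sigma_4^{-1}$ gives $(g_3g_4g_5g_4^{-1})^2=1$. Conjugating further by elements of $H$, we obtain
\begin{equation}\label{eq:rel}
(g_jg_k)^2=1\ \text{ for all } j,k,\qquad (g_3g_jg_kg_j^{-1})^2=1\ \text{ for } 3<j<k .
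\end{equation}
Here the case $j>k$ of the first relation holds because $g_jg_k$ is conjugate to $g_kg_j$, and the case $j=k$ is the relation $g_j^4=1$.

\smallskip
\emph{Step 2: the structure of $\Pi$.} Put
$$a=g_3,\qquad b=a^2,\qquad v_j=g_ja^{-1},\qquad w_j=a^{-1}g_j .$$
Then $b^2=1$ and $v_j=aw_ja^{-1}$. Note that $(bx)^2=1$ if and only if conjugation by $b$ inverts $x$, and that $x$ and $y$ commute if this conjugation inverts $x$, $y$ and $xy$.

Since $ag_j=bw_j$, the first relation in (\ref{eq:rel}) shows that $b$ inverts each $w_j$, and hence each $v_j$. Next, $g_jg_k=bv_j^{-1}w_k$, so $v_j$ commutes with $w_k$ for all $j,k$. Finally,
$$ag_jg_kg_j^{-1}=b\,w_j\,v_kv_j^{-1}.$$
By the second relation, $b$ inverts $w_jv_kv_j^{-1}$ for $3<j<k$. As $w_j$ commutes with $v_j$ and $v_k$, it also inverts $v_kv_j^{-1}$. Thus the $v_j$ commute with each other, and so do their conjugates $w_j$.

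It follows that the $v_j$ and the $w_j$ generate an abelian normal subgroup $\Lambda$ of $\Pi$, and that $\Pi=\Lambda\langle a\rangle$. We write $\Lambda$ additively. Conjugation by $a$ is an automorphism $J$ of $\Lambda$ with $J^2=-1$, and $\Lambda$ is generated by the $v_j$ and the $Jv_j$, with $v_3=0$. The subgroup $\Lambda$ is the normal closure in $\Pi$ of the elements $g_jg_k^{-1}=v_j-v_k$. All $\Pi$-conjugates of the $g_j$ are congruent modulo $\Lambda$, so $H$ normalizes $\Lambda$.

\smallskip
\emph{Step 3: the subgroup $2\Lambda$.} Set $\theta_{jk}=(g_jg_k^{-1})^2=2(v_j-v_k)$ for $j<k$. All these elements are conjugate under $H$. From $g_j=v_ja$ we get
\begin{align*}
\tau&=T_6^2=(g_3g_4g_5g_6)^2=2(v_3+Jv_4-v_5-Jv_6),\\
\tau'&=\sigma_6T_6^2\sigma_6^{-1}=(g_3g_4g_5g_7)^2=2(v_3+Jv_4-v_5-Jv_7).
\end{align*}
Both $\tau$ and $\tau'$ commute with $\sigma_1,\dots,\sigma_4$. Hence so does $\tau'-\tau=J\theta_{67}$. In particular, this element commutes with $a=\sigma_2\sigma_1^2\sigma_2$, so it is fixed by $J$ and equals $\theta_{67}$.

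Thus $\theta_{67}$ commutes with $\sigma_2$ and is central in $\Pi$. Since $H$ normalizes $\Pi$, every $\theta_{jk}$ is central in $\Pi$. This means that $J\theta_{jk}=\theta_{jk}$, and then $2\theta_{jk}=0$ because $J^2=-1$. Therefore $2\Lambda$ is generated by $\theta_{34},\theta_{45},\theta_{56},\theta_{67}$, and
\begin{equation}\label{eq:tau}
\tau=\theta_{35}+\theta_{46}=\theta_{34}+\theta_{56}.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} The elements $\theta_{45}$ and $\theta_{56}$ are conjugate to $\theta_{67}$ by words in $\sigma_4,\sigma_5,\sigma_6$, so they commute with $\sigma_2$. By (\ref{eq:tau}) the same is true of $\theta_{34}$. Hence $\sigma_2$ lies in the centralizer $C$ of $2\Lambda$ in $Q_7$.

The subgroup $C$ is normalized by $H$. If $\sigma_j\in C$ with $2\leq j\leq5$, then $C$ contains
$$\sigma_{j+1}\sigma_j\sigma_{j+1}^{-1}=\sigma_j^{-1}\sigma_{j+1}\sigma_j,$$
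and so it contains $\sigma_{j+1}$. By induction $H\subseteq C$. It follows that all the $\theta_{jk}$ are equal, and (\ref{eq:tau}) gives $\tau=0$.
\end{proof}

Let $\delta:B_m\to B_{2m}$ be the homomorphism that replaces each strand by two strands parallel in the plane of the diagram.

\begin{cor}\label{cor:double}
For $n\geq\max(2m,7)$ the image of $\delta(P_m)$ in $Q_n$ is an abelian group in which every element has trivial square.
\end{cor}

\begin{proof}
We have $\delta(A_{12})=T_4\,\sigma_1^{-2}\sigma_3^{-2}$ and $\delta(T_3)=T_6\,\sigma_1^{-2}\sigma_3^{-2}\sigma_5^{-2}$, with commuting factors. Both elements have trivial square in $Q_n$, the second by Proposition~\ref{prop:seven}. Every $A_{ij}$ is conjugate to $A_{12}$ in $B_m$, so all the $\delta(A_{ij})$ have trivial square.

By (\ref{eq:three}), the image of $\delta(P_3)$ is abelian. Two generators with a common index lie in a conjugate of $P_3$, so their images commute. Two generators with four distinct indices commute in $P_m$, unless they are $A_{ij}$ and $A_{rs}$ with $i<r<j<s$. In this case $A_{ij}$ commutes in $P_m$ with $A_{ir}^{\varepsilon}A_{rs}A_{ir}^{-\varepsilon}$ for a suitable $\varepsilon=\pm1$. The double of the last braid has the same image as $\delta(A_{rs})$.
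\end{proof}

\subsection{The short-circuit closure}\label{subsec:closure}
Let $r$ be odd and let $\beta\in P_{kr}$. Divide the strands of $\beta$ into $k$ consecutive blocks of $r$ strands. In each block join the first strand to the second at the bottom, the second to the third at the top, and so on. The result is a string link $\widehat\beta$ with $k$ components. For $k=1$ this is the short-circuit closure of \cite{MS}, from which the clasp diagrams of \cite{MP} are constructed.

Every string link has this form for all sufficiently large odd $r$. To see this, put it in general position with respect to the height function and add small zigzags until each component has $(r-1)/2$ maxima. Pull all the maxima up and all the minima down, so that a braid lies between them. Number the strands of this braid in the order in which the components traverse them. The small caps at the top and the cups at the bottom can now be moved horizontally to their standard positions, in such a way that the $j$th strand begins and ends at the $j$th position. The resulting braid is pure.

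Now let the components be ribbons, with integer framings. Such a string link is obtained by thickening some $\widehat\beta$ in the plane of the diagram and inserting $n_i$ full twists into the $i$th ribbon. Its edges form a tangle which contains the braid $\delta(\beta)$. Write $\beta$ as a word in the $A_{st}^{\pm1}$. Modulo $2$, the framing of the $i$th ribbon is $n_i$, and the linking number of the $i$th and $j$th ribbons is the number of letters that join the $i$th block to the $j$th.

\subsection{Re-embedding a surface}

\begin{prop}\label{prop:bands}
Let $F$ be a compact connected surface with nonempty boundary, and let $f,f':F\to S^3$ be two embeddings whose Gordon--Litherland forms on $H_1(F;\Z)$ agree modulo $4$. Then $f(\partial F)\sim f'(\partial F)$, with the components numbered in the same way.
\end{prop}

\begin{proof}
Present $F$ as a disk with $k$ bands, and let $x_1,\dots,x_k$ be the corresponding basis of $H_1(F;\Z)$. After an isotopy, $f$ and $f'$ agree near the disk. Identify the complement of a small ball around the disk with $D^2\times[0,1]$ so that, under both embeddings, the bands become a string link of ribbons with integer framings.

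One passes from one string link to the other by isotopies, crossing changes of ribbons and full twists of ribbons. A crossing change between distinct ribbons changes their linking number by $\pm1$ and changes $G(x_i,x_j)$ by twice this amount. A full twist or a crossing change of a ribbon with itself changes $G(x_i,x_i)$ by twice the change of the framing. Hence the two string links have the same linking numbers and framings modulo $2$.

Write both in the form described in Subsection~\ref{subsec:closure}, with the same $r$. It suffices to bring each of them, without changing the class of the boundary link, to a form which depends only on these residues. We can do the following.
\begin{itemize}
\item[(1)] By Corollary~\ref{cor:double}, we can permute the letters of $\beta$, invert any of them, and insert or delete a pair of equal letters.
\item[(2)] By a $4$-move on the two edges of a ribbon, we can change $n_i$ by $\pm2$.
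\item[(3)] Let $j$ and $j+1$ be strands of one block, so that they are joined by a cap or a cup, and let $s\neq j,j+1$. Consider the pure braid in which the strand $s$ goes once around both of them. If it is placed next to the cap or the cup, it can be removed by an isotopy of the ribbons. Its class in the abelianization of $P_{kr}$ is the sum of the classes of the letters joining $s$ to $j$ and to $j+1$. Together with (1), this allows us to replace either of these letters by the other.
\item[(4)] For the same $j$, the letter $A_{j,j+1}$ placed next to the cap or the cup can be removed by an isotopy at the cost of changing one $n_i$ by $\pm2$.
\end{itemize}
By (3), a letter joining two strands of one block can be replaced by a letter joining adjacent strands of this block. It can then be removed by (1) and (4). A letter joining two different blocks can be replaced by the letter joining their first strands. By (1) and (2), we may then assume that each such letter occurs at most once and with exponent $+1$, that the letters are in lexicographic order, and that each $n_i$ is $0$ or $1$. None of these operations changes the linking numbers or the framings modulo $2$, and the final form is determined by them.
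\end{proof}

\section{Proof of Theorems~\ref{thm:knots} and \ref{thm:links}}\label{section:proof}

It is clear that (a) implies (b), and (b) implies (c) by Proposition~\ref{prop:invariance}.

Assume (c), and write $M=(m_{ij})$ for the common matrix. By Proposition~\ref{prop:invariance}, the links have connected spanning surfaces $F$ and $F'$, with complements $U$ and $U'$ of the radicals, whose graphs coincide. By Proposition~\ref{prop:stable}, after adding M\"obius bands the two linking data become isomorphic. We may assume that at least one band has been added, so that $U$ has an orthonormal basis. Carry this basis to $U'$ by the isomorphism.

By Proposition~\ref{prop:curves}, the two bases are represented by disjoint one-sided curves $c_1,\dots,c_k$ on $F$ and $c'_1,\dots,c'_k$ on $F'$, with even pairwise linking numbers. Removing open M\"obius neighbourhoods of these curves leaves two connected planar surfaces with $\mu+k$ boundary components. Hence there is a diffeomorphism $F\to F'$ which takes $L_i$ to $L'_i$ and $c_a$ to $c'_a$.

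Orient the curves $\ell_i$ and $c_a$ arbitrarily. They are disjoint and generate $H_1(F;\Z)$. Modulo $4$, the Gordon--Litherland form of $F$ is given by
$$G(\ell_i,\ell_j)=2m_{ij},\qquad G(c_a,\ell_i)=2\lambda_i(c_a),\qquad G(c_a,c_a)=q(c_a),\qquad G(c_a,c_b)=0\ \text{ for } a\neq b .$$
The first formula includes the case $i=j$, since $\lambda_i(\ell_i)=m_{ii}$. The same formulas hold for $F'$, with the same right-hand sides. Proposition~\ref{prop:bands} now gives $L\sim L'$.

It remains to realize the invariants. Attach to a disk $\mu-1$ untwisted bands and $k$ half-twisted bands, the two feet of each band being adjacent. The boundary has $\mu$ components, and we may take the cores of the bands to be $\ell_1,\dots,\ell_{\mu-1}$ and $c_1,\dots,c_k$. By inserting full twists into the bands and between pairs of bands we can prescribe $m_{ij}$ and $\lambda_i(c_a)$ for all $i,j<\mu$ and all $a$. This gives an arbitrary symmetric matrix with zero row sums and, by (\ref{eq:lambda}), arbitrary sets $S_a$ of odd size. Since triangles span $\E_\mu$, every value of $\Gamma$ occurs. This proves Theorem~\ref{thm:links}.

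For $\mu=1$ we have $M=0$ and $\E_1=0$, which gives Theorem~\ref{thm:knots}. The first statement of Corollary~\ref{cor:homotopy} follows from Theorem~\ref{thm:links} and the last part of Proposition~\ref{prop:invariance}. For $\mu=2$ we have $\E_2=0$, so the parity of the linking number is the only invariant, and the second statement follows. \qed

\begin{thebibliography}{99}

\bibitem{Askitas} N. Askitas, \emph{The 4-move kills the Alexander polynomial}, arXiv:2606.24268.

\bibitem{BM} T. Brendle and D. Margalit, \emph{The level four braid group}, J. Reine Angew. Math. 735 (2018).

\bibitem{DP} M. D\k{a}bkowski and J. Przytycki, \emph{Unexpected connections between Burnside groups and knot theory}, Proc. Natl. Acad. Sci. USA 101 (2004).

\bibitem{Fox} R. H. Fox, \emph{Congruence classes of knots}, Osaka Math. J. 10 (1958).

\bibitem{GL} C. McA. Gordon and R. A. Litherland, \emph{On the signature of a link}, Invent. Math. 47 (1978).

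\bibitem{Kirby} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in: Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{Lackenby} M. Lackenby, \emph{Fox congruence classes and the quantum-$SU(2)$ invariants of links in 3-manifolds}, Comment. Math. Helv. 71 (1996).

\bibitem{MP} J. Mostovoy and M. Polyak, \emph{Encoding knots by clasp diagrams}, arXiv:1911.02791.

\bibitem{MS} J. Mostovoy and T. Stanford, \emph{On a map from pure braids to knots}, J. Knot Theory Ramifications 12 (2003).

\bibitem{MN} H. Murakami and Y. Nakanishi, \emph{On a certain move generating link-homology}, Math. Ann. 284 (1989).

\bibitem{NaikS} S. Naik and T. Stanford, \emph{A move on diagrams that generates S-equivalence of knots}, J. Knot Theory Ramifications 12 (2003).

\bibitem{N} Y. Nakanishi, \emph{On Fox's congruence classes of knots, II}, Osaka J. Math. 27 (1990).

\bibitem{NS} Y. Nakanishi and S. Suzuki, \emph{On Fox's congruence classes of knots}, Osaka J. Math. 24 (1987).

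\bibitem{Y} A. Yasuhara, \emph{An elementary proof that all unoriented spanning surfaces of a link are related by attaching/deleting tubes and M\"obius bands}, J. Knot Theory Ramifications 23 (2014).

\end{thebibliography}

\end{document}
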